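\documentclass[reqno,11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,mathtools}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\sd}{\mathsf{d}}
\DeclareMathOperator{\diver}{div}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\sign}{sign}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\title[Convergence and oscillation in nonlocal aggregation]{Long-time convergence and persistent oscillation for nonlocal aggregation equations with saturating mobility}
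\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Nonlocal aggregation; saturating mobility; entropy solutions; convergence to equilibrium; analytic potentials}
\subjclass[2020]{Primary 35B40; Secondary 35L65, 35Q49, 32S45}

\begin{document}

\begin{abstract}
We study the aggregation equation with a radial attractive potential and a Lipschitz mobility that vanishes at vacuum and at saturation. Perugini and Radici recently proved that planar entropy solutions converge strongly to a saturated patch when the potential is quadratic. We obtain this conclusion in every dimension $d\ge2$, without bounded variation assumptions, for all convex potentials, all real-analytic subharmonic potentials, and all real-analytic potentials of negative type, such as the Gaussian. For a general attractive potential, it suffices that the force field of one weak limit point has only nondegenerate zeros. Attraction alone is not enough: we exhibit a smooth attractive potential, a mobility and a $BV$ datum for which a fixed disk is alternately filled and emptied, up to vanishing errors, for all time. We also characterize the binary equilibria for general potentials, and show that the limit of a $BV$ datum can have infinite perimeter.
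\end{abstract}

\maketitle

\section{Introduction}

Volume exclusion can be built into an aggregation model by letting the mobility vanish at a maximal density $R>0$. Without diffusion, this leads to
\begin{equation}\label{eq:main}
\partial_t\rho-\diver\bigl(m(\rho)\nabla W*\rho\bigr)=0\quad\text{in }(0,\infty)\times\R^d,\qquad \rho(0)=\rho_0 .
\end{equation}
Throughout, $d\ge2$, and $B_r$ is the open ball of radius $r$ about the origin.

\begin{assumption}[Mobility, datum and potential]\label{ass}
The function $m:\R\to\R$ is Lipschitz, positive on $(0,R)$ and zero elsewhere. The datum satisfies $0\le\rho_0\le R$, has mass $M>0$, and has compact support in $B_D$. The potential $W(z)=w(|z|)$ is Lipschitz on $\R^d$, satisfies $\nabla^2W\in L^1+L^\infty$, and is attractive: $w'>0$ a.e.\ on $(0,2D)$.
\end{assumption}

Only the restriction of $W$ to $B_{2D}$ affects the solution, so growing potentials are allowed after a modification outside that ball.

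The interaction energy decreases in time, but the equilibria form an infinite-dimensional set and the equation does not regularize. A solution could therefore develop ever finer spatial oscillations, or drift forever along the equilibria. We ask when neither happens.

\subsection{Related Literature}

\paragraph{\textbf{Entropy solutions.}}
We use Kru\v{z}kov's notion of solution \cite{Kr}. For \eqref{eq:main} on the line, see Di Francesco, Fagioli and Radici \cite{DFR}. In any dimension, Chodron de Courcel \cite{CdC} constructs unique maximal solutions for $BV$ data, $C^{1,1}$ mobilities and $\nabla W\in L^\infty\cap BV$. In the plane, Perugini and Radici \cite[Theorem~1.1]{PR} obtain unique global solutions for $BV$ data, our mobilities, and $W\in W^{2,\infty}$. We do not add to this theory. Our convergence theorem applies to any entropy solution, unique or not.

\paragraph{\textbf{Long-time behaviour with saturation.}}
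The closest work is \cite{PR}. Its Theorems~1.2 and~1.3 state that, if $d=2$, $\rho_0\in BV$ has unit mass and $W(z)=|z|^2/2$ on $B_{2D}$, then the trajectory is relatively compact in $L^1$ and converges to $R1_E$, with $E$ star-shaped about its barycentre. The proof rests on the symmetries of the affine force field. We know of no earlier convergence theorem for the full trajectory of \eqref{eq:main} with a non-quadratic attractive potential in dimension $d\ge2$.

For the hyperbolic Keller--Segel model, whose kernel is more singular than ours, Perthame and Dalibard \cite{PD} study stationary limits along subsequences and leave open the convergence of the whole trajectory. Full convergence is known for drift--diffusion with saturation and a prescribed potential \cite{CFG,FJ}, and for repulsive Coulomb interaction with power-law mobility on the torus \cite{CE}.

\subsection{Our contribution}

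We address three questions raised in \cite[Section~1.5]{PR}. The first is whether the long-time theory extends beyond the quadratic potential. We prove that it extends to all convex potentials and to two classes that include non-convex ones, and that convergence fails for some smooth attractive potential. The second concerns a description of binary equilibria for general potentials without a finite-perimeter hypothesis, which we provide. The third is whether $BV$ data have $BV$ limits, and the answer is no.

\subsection{Summary of Main Theorems}

We say that $W$ is of \emph{negative type} if
\begin{equation}\label{eq:neg}
\|\sigma\|_W^2:=-\iint W(x-y)\sigma(x)\sigma(y)\,dx\,dy\ge0
\end{equation}
for every bounded $\sigma$ with compact support in $B_D$ and zero integral.

\begin{theorem}[Strong Convergence of the Full Trajectory]\label{thm:conv}
Let Assumption~\ref{ass} hold and let $\rho$ be an entropy solution of \eqref{eq:main}. Suppose that one of the following holds.
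\begin{enumerate}
\item[(i)] $W$ is convex on $B_{2D}$.
\item[(ii)] $W$ is real-analytic on $B_{2D}$ and $\Delta W\ge0$ there.
\item[(iii)] $W$ is real-analytic on $B_{2D}$ and of negative type.
\item[(iv)] Some weak-$*$ limit point $u$ of $\rho(t)$, as $t\to\infty$, satisfies
\begin{equation}\label{eq:thin}
\liminf_{\delta\downarrow0}\ \delta^{-1}\bigl|\{x\in B_D:|\nabla W*u(x)|\le\delta\}\bigr|=0 .
\end{equation}
This is so if all critical points of $W*u$ in $B_D$ are nondegenerate.
\end{enumerate}
Then $\rho(t)\to R1_E$ in $L^1(\R^d)$ as $t\to\infty$, for some $E\subset B_D$ with $|E|=M/R$, and $R1_E$ is a stationary entropy solution. In particular, the trajectory is relatively compact in $L^1(\R^d)$.
\end{theorem}

Case (i) covers $|z|^\gamma$ for every $\gamma\ge1$, and $\gamma=d=2$ is the setting of \cite{PR}. Since Gaussians are positive definite, case (iii) covers
\[
1-e^{-|z|^2},\qquad \log(1+|z|^2),\qquad (1+|z|^2)^{\gamma}\ \ (0<\gamma<1),\qquad 1-(1+|z|^2)^{-\gamma}\ \ (\gamma>0),
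\]
for data of any size. Here the force field may have many zeros, of any degeneracy.

\begin{theorem}[Geometry of Binary Equilibria]\label{thm:geom}
Let $m$ and $W$ be as in Assumption~\ref{ass}.
\begin{enumerate}
\item[(i)] Let $E\subset B_D$ be measurable and let $\Theta_s$ be the flow of $-\nabla W*(R1_E)$. Then $R1_E$ is a stationary entropy solution if and only if $|\Theta_s(E)\setminus E|=0$ for all $s\ge0$.
\item[(ii)] For $d=2$ and $W(z)=|z|^2/2$ on $B_{2D}$, there is a datum $\rho_0\in BV(\R^2)$ whose limit set $E$ has infinite perimeter.
\end{enumerate}
\end{theorem}

\begin{theorem}[Persistent Oscillation]\label{thm:osc}
Let $d=2$ and $R=1$. There are $m$, $W$ and $\rho_0$ satisfying Assumption~\ref{ass}, with $W\in C^\infty\cap W^{2,\infty}(\R^2)$, $w'>0$ on $(0,\infty)$, and $\rho_0\in BV(\R^2)$ radial, such that the unique entropy solution satisfies
\[
\liminf_{t\to\infty}\int_{B_1}\rho(t,x)\,dx=0,\qquad \limsup_{t\to\infty}\int_{B_1}\rho(t,x)\,dx=|B_1| .
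\]
In particular, $\rho(t)$ has no weak limit.
\end{theorem}

\subsection{Strategy of the Proof: Localization on the Critical Set}

As in \cite{PR}, the time integral of the mobility is a central quantity. We show that wherever it is finite, the solution converges strongly. The proof compares the solution with its own translates by doubling variables, as Ben Belgacem and Jabin \cite{BJ} do on bounded time intervals. The additional observation is that every error term is bounded by the mobility itself, uniformly in the size of the translation. By energy dissipation, it then suffices to prove that the force field converges and that the limit field vanishes only on a null set.

If the field does not converge, there are two weak limit points at any small distance $\delta$ which have equal energy and differ only on the set swept by the zeros of the intermediate fields. In cases (i), (ii) and (iv) this set is too small to change the field by $\delta$. In case (iii) we show that, near a suitable limit point, the zeros move at most a distance $C\delta$. The first variation of the energy is then $o(\delta^2)$ and cannot balance the second variation, which is $-\delta^2/2$.

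In Theorem~\ref{thm:osc} the limiting force vanishes on a whole disk. Two distant reservoirs, one of particles and one of holes, drain slowly and exert opposite residual forces on this disk. The behaviour of $m$ near $0$ and $1$ decides which force dominates, and a Baire category argument makes them alternate.

\subsection{Limitations and Open Problems}

Theorem~\ref{thm:osc} disproves convergence, but not relative compactness, which remains open for general attractive potentials. Its potential is not analytic and its mobility is not explicit. We do not know whether Theorem~\ref{thm:conv} holds for all analytic attractive potentials, or for all attractive potentials when $m(s)=s(R-s)$. We obtain no rate of convergence.

\subsection{Structure of the Paper}

Section~\ref{sec:strong} reduces strong convergence to convergence of the force field. Section~\ref{sec:field} completes the proof of Theorem~\ref{thm:conv}. Theorems~\ref{thm:geom} and~\ref{thm:osc} are proved in Sections~\ref{sec:geom} and~\ref{sec:osc}.

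\section{Confinement, Dissipation and Strong Convergence}\label{sec:strong}

This section collects the basic estimates and proves a local convergence criterion for equations with a prescribed field.

\subsection{Entropy Solutions and Confinement}

Write $H(r,k)=\sign(r-k)(m(r)-m(k))$.

\begin{definition}[Entropy solution]
Let $O\subset\R^d$ be open, and let $b:[0,\infty)\times O\to\R^d$ be continuous with $\nabla_xb$ locally bounded. A function $u\in C([0,\infty);L^1_{\rm loc}(O))$ with $0\le u\le R$ is an entropy solution of $\partial_tu=\diver(m(u)b)$ in $O$ if
\begin{equation}\label{eq:ent}
\iint\Bigl[|u-k|\,\partial_t\varphi-H(u,k)\,b\cdot\nabla\varphi+\sign(u-k)\,m(k)(\diver b)\,\varphi\Bigr]dx\,dt\ge0
\end{equation}
for all $k\in\R$ and all nonnegative $\varphi\in C^1_c((0,\infty)\times O)$. An entropy solution of \eqref{eq:main} is one in $O=\R^d$ with $\rho\in C([0,\infty);L^1(\R^d))$, $\rho(0)=\rho_0$ and $b=V:=\nabla W*\rho$.
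\end{definition}

The levels $k<0$ and $k>R$ give the weak formulation. For \eqref{eq:main} the flux is integrable, so mass is conserved. For a binary state $R1_E$ and $0<k<R$, the spatial part of \eqref{eq:ent} equals $2m(k)\int_E\diver(\varphi b)$. Hence, as observed in \cite{PR}, $R1_E$ is stationary for a time-independent field $b$ if and only if
\begin{equation}\label{eq:stat}
\int_E\diver(\varphi b)\,dx\ge0\qquad\text{for all nonnegative }\varphi\in C_c^1(O).
\end{equation}

Fix $D_0<D$ such that $K:=\overline B_{D_0}$ contains $\supp\rho_0$. Let $\cA$ be the set of densities $0\le u\le R$ of mass $M$ supported in $K$. It is compact and metrizable in the weak-$*$ topology of $L^\infty$. Set
\[
\Phi_u=W*u,\qquad V_u=\nabla\Phi_u,\qquad Z_u=\{x\in K:V_u(x)=0\},\qquad \cE(u)=\frac12\int\Phi_u\,u\,dx .
\]
The fields $V_u$ are $C^1$, and $V_u$ and $\nabla V_u$ are bounded uniformly for $u\in\cA$. By the Arzel\`a--Ascoli theorem, $u\mapsto\Phi_u$ is continuous from $\cA$ to $C^1(\overline B_D)$, so $\cE$ is continuous on $\cA$. Since $(x-y)\cdot x>0$ whenever $|y|<|x|$, attraction gives
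\begin{equation}\label{eq:out}
V_u(x)\cdot x>0\qquad\text{for }u\in\cA,\quad D_0\le|x|\le D .
\end{equation}

\begin{lemma}[Radial flux and confinement]\label{lem:flux}
If $V\cdot x>0$ on $[t_1,t_2]\times\partial B_r$, then $\int_{B_r}\rho(t)$ is nondecreasing on $[t_1,t_2]$. If $V\cdot x<0$ there, it is nonincreasing. Moreover, $\rho(t)\in\cA$ for all $t\ge0$.
\end{lemma}

\begin{proof}
The sign persists on a thin annulus by continuity. In the identity $\frac d{dt}\int\psi\rho=-\int m(\rho)V\cdot\nabla\psi$, let $\psi$ run through radially nonincreasing approximations of $1_{B_r}$. This proves the first two claims.

If $\rho(T)\in\cA$, then by \eqref{eq:out} the mass in $K$ is nondecreasing for a short time after $T$, so it remains equal to $M$. The set of times with $\rho(t)\in\cA$ is closed and contains $0$, so it is $[0,\infty)$.
\end{proof}

Let $\omega\subset\cA$ be the nonempty compact set of weak-$*$ limit points of $\rho(t)$ as $t\to\infty$.

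\begin{lemma}[Energy dissipation]\label{lem:energy}
The energy $\cE$ is constant on $\omega$, and
\begin{equation}\label{eq:diss}
\int_0^\infty\!\!\int m(\rho)|V|^2\,dx\,dt<\infty .
\end{equation}
\end{lemma}

\begin{proof}
Since $W$ is even, testing the equation with $\frac12(\Phi_{\rho(s)}+\Phi_{\rho(t)})$ gives
\[
\cE(\rho(t))-\cE(\rho(s))=-\frac12\int_s^t\!\!\int m(\rho(\tau))V(\tau)\cdot\bigl(V(s)+V(t)\bigr)\,dx\,d\tau .
\]
The integrand is continuous in the time variables with values in $L^1$. Hence $\frac d{dt}\cE(\rho)=-\int m(\rho)|V|^2$. Both claims follow because $\cE$ is continuous, and thus bounded, on $\cA$.
\end{proof}

\subsection{Strong Convergence from Integrable Mobility}

\begin{proposition}[Local convergence criterion]\label{prop:strong}
Let $u$ be an entropy solution of $\partial_tu=\diver(m(u)b)$ in $O$. Assume that $b$ and $\nabla_x b$ are bounded on $[0,\infty)\times Q$ for every compact $Q\subset O$.
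\begin{enumerate}
\item[(a)] If $M_Q(t):=\int_Qm(u(t))\,dx$ belongs to $L^1(0,\infty)$ for every compact $Q\subset O$, then $u(t)\to R1_E$ in $L^1_{\rm loc}(O)$ for some measurable set $E$.
\item[(b)] If $u(t)\to R1_E$ in $L^1_{\rm loc}(O)$ and $b_n:=\int_n^{n+1}b\,dt$ converges locally uniformly to $\bar b$ along a subsequence, then \eqref{eq:stat} holds for $\bar b$.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) Fix $0\le\phi\in C^1_c(O)$ and a compact neighbourhood $Q\subset O$ of its support. Let $\eta_h$ be a standard mollifier with $h$ small, and set
\[
\Psi(x,y)=\phi(x)\eta_h(x-y),\qquad N_h(t)=\iint\Psi(x,y)\,|u(t,x)-u(t,y)|\,dx\,dy .
\]
Write $u,b$ for values at $(t,x)$ and $\tilde u,\tilde b$ for values at $(s,y)$. Apply \eqref{eq:ent} in $(t,x)$ with $k=\tilde u$, and in $(s,y)$ with $k=u$. Use the test function $\theta(\frac{t+s}2)\zeta_\eps(t-s)\Psi(x,y)$, where $0\le\theta\in C_c^1(0,\infty)$ and $\zeta_\eps$ is a mollifier on $\R$. Adding the two inequalities gives
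\[
0\le\iiiint\zeta_\eps\bigl[\theta'\,\Psi\,|u-\tilde u|+\theta\,\mathcal R\bigr],
\]
where
\[
\mathcal R=-H(u,\tilde u)\bigl[\phi\,(b-\tilde b)\cdot\nabla\eta_h+\eta_h\,b\cdot\nabla\phi\bigr]
+\sign(u-\tilde u)\bigl[m(\tilde u)\diver b-m(u)\diver\tilde b\bigr]\Psi .
\]
Because $m\ge0$, we have $|H(u,\tilde u)|\le m(u)+m(\tilde u)$. Therefore
\[
|\mathcal R|\le C\bigl(m(u)+m(\tilde u)\bigr)\bigl(|b-\tilde b|\,|\nabla\eta_h(x-y)|+\eta_h(x-y)\bigr)1_{Q\times Q}.
\]
Let $\eps\to0$ with $h$ fixed. On the support of the integrand, $|b-\tilde b|\le C|x-y|+o(1)$. The $L^1$ norm of $|z||\nabla\eta_h(z)|+\eta_h(z)$ does not depend on $h$. We obtain $N_h'\le CM_Q$ in distributions, with $C$ independent of $h$. Since $N_h$ is continuous,
\[
N_h(t)\le N_h(T)+C\int_T^\infty M_Q\,d\tau\qquad(t\ge T).
\]
For fixed $T$, $N_h(T)\to0$ as $h\to0$. Letting $h\to0$ and then $T\to\infty$ yields
\begin{equation}\label{eq:Nh}
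\lim_{h\to0}\limsup_{t\to\infty}N_h(t)=0 .
\end{equation}

For $\psi\in C^1_c(O)$ we have $|\frac d{dt}\int\psi u|\le C_\psi M_{\supp\psi}$, which is integrable. Thus $u(t)$ has a weak-$*$ limit $u_\infty$ in $O$, and $u(t)*\eta_h\to u_\infty*\eta_h$ boundedly and pointwise on $\supp\phi$. Since $\int\phi\,|u(t)-u(t)*\eta_h|\le N_h(t)$, \eqref{eq:Nh} implies $\int\phi\,|u(t)-u_\infty|\to0$.

It follows that $M_Q(t)\to\int_Qm(u_\infty)$ for every compact $Q\subset O$. This limit is zero because $M_Q$ is integrable. Hence $u_\infty\in\{0,R\}$ a.e.

(b) Use \eqref{eq:ent} with $k=R/2$ and test functions approximating $1_{[n,n+1]}(t)\varphi(x)$. The two endpoint terms cancel as $n\to\infty$. With $\chi=\sign(R1_E-k)$, we have $\sign(u(t)-k)\to\chi$ and $H(u(t),k)\to-m(k)\chi$ in $L^1_{\rm loc}$. Hence $\liminf_n\int\chi\diver(\varphi b_n)\ge0$. Along the subsequence, $\diver(\varphi b_n)\to\diver(\varphi\bar b)$ weakly-$*$ in $L^\infty$, and \eqref{eq:stat} follows.
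\end{proof}

\begin{corollary}[Reduction to the force field]\label{cor:red}
Suppose that $u\in\omega$ satisfies $|Z_u|=0$, and that $V_v=V_u$ on $B_D$ for all $v\in\omega$. Then the conclusion of Theorem~\ref{thm:conv} holds.
\end{corollary}

\begin{proof}
By compactness of $\cA$, $V(t)\to V_u$ uniformly on $B_D$. On a compact subset $Q$ of $O=B_D\setminus Z_u$ we therefore have $|V(t)|\ge c>0$ for large $t$, so $M_Q$ is integrable by \eqref{eq:diss}. Proposition~\ref{prop:strong}(a) gives $\rho(t)\to R1_E$ in $L^1_{\rm loc}(O)$. As $\rho$ is bounded and supported in $K$, and $|Z_u|=0$, the convergence holds in $L^1(\R^d)$. Then $V(t)\to V_{R1_E}$ uniformly on $\R^d$, and Proposition~\ref{prop:strong}(b) with $O=\R^d$ gives stationarity.
\end{proof}

\section{Convergence of the Force Field}\label{sec:field}

We now verify the hypotheses of Corollary~\ref{cor:red} in each case of Theorem~\ref{thm:conv}. All four cases use the next lemma.

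\subsection{The Swept Critical Set}

\begin{lemma}[Localization]\label{lem:loc}
Let $\sd$ be a continuous pseudometric on $\cA$, let $u\in\omega$, and let $0<\delta<\max_{v\in\omega}\sd(u,v)$. Define the compact set
\[
S_\delta=\bigcup\{Z_v:v\in\omega,\ \sd(u,v)\le\delta\}.
\]
There is $v\in\omega$ with $\sd(u,v)=\delta$ such that
\begin{equation}\label{eq:loc}
\int\varphi\,(v-u)\,dx=0\qquad\text{for all }\varphi\in C^1(\R^d)\text{ with }S_\delta\cap\supp\nabla\varphi=\emptyset .
\end{equation}
In particular, $v=u$ a.e.\ outside $S_\delta$.
\end{lemma}

\begin{proof}
Choose $s_n\to\infty$ with $\rho(s_n)\to u$ in $\cA$ and $\sd(u,\rho(s_n))<\delta$. Let $t_n$ be the first time after $s_n$ at which $\sd(u,\rho(t))=\delta$. It is finite by the choice of $\delta$. Along a subsequence, $\rho(t_n)\to v\in\omega$, and $\sd(u,v)=\delta$.

Given $\varphi$ as in \eqref{eq:loc}, put $Q=K\cap\supp\nabla\varphi$. There is $c>0$ such that $|V|\ge c$ on $[s_n,t_n]\times Q$ for large $n$. Otherwise, passing to a limit would produce $v'\in\omega$ with $\sd(u,v')\le\delta$ and $Z_{v'}\cap Q\ne\emptyset$. Consequently,
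\[
\Bigl|\int\varphi\,(\rho(t_n)-\rho(s_n))\,dx\Bigr|\le\frac{\max_K|\nabla\varphi|}{c}\int_{s_n}^\infty\!\!\int m(\rho)|V|^2\,dx\,dt\longrightarrow0 .\qedhere
\]
\end{proof}

\subsection{Thin Critical Sets: Convex and Subharmonic Potentials}

\begin{proof}[Proof of Theorem~\ref{thm:conv}, case (iv)]
Take $\sd(v,v')=\sup_{B_D}|V_v-V_{v'}|$, so that $S_\delta\subset\{x\in B_D:|V_u|\le\delta\}$. If $\sd(u,\cdot)$ does not vanish on $\omega$, Lemma~\ref{lem:loc} gives, for every small $\delta$, some $v$ with
\[
\delta=\sd(u,v)\le\|\nabla W\|_\infty\|v-u\|_1\le R\,\|\nabla W\|_\infty\,|S_\delta| .
\]
This contradicts \eqref{eq:thin}. Since \eqref{eq:thin} also forces $|Z_u|=0$, Corollary~\ref{cor:red} applies.

If all zeros of $V_u$ in $B_D$ are nondegenerate, they are finitely many by \eqref{eq:out}. The measure in \eqref{eq:thin} is then $O(\delta^d)=o(\delta)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:conv}, case (i)]
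For a unit vector $\xi$ and a.e.\ $z\in B_{2D}$, with $\hat z=z/|z|$,
\[
\xi\cdot\nabla^2W(z)\xi=w''(|z|)(\xi\cdot\hat z)^2+\frac{w'(|z|)}{|z|}\bigl(1-(\xi\cdot\hat z)^2\bigr).
\]
This is positive a.e., because $w''\ge0$, $w'>0$ and $d\ge2$. Hence $\nabla^2\Phi_u=\nabla^2W*u$ is positive definite at every point of $B_D$, for every $u\in\cA$. Case (iv) applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:conv}, case (ii)]
We check \eqref{eq:thin} for every $u\in\cA$. The analytic function $\Delta W\ge0$ is not identically zero, since a radial harmonic function on a ball is constant. So $\Delta W>0$ a.e.\ on $B_{2D}$, and the field $V_u$, which is analytic on $B_D$, satisfies $\diver V_u>0$ there.

At each point of $Z_u$ some $\partial_i(V_u)_i$ is nonzero. Near that point there are therefore analytic coordinates $(z,y)\in\R^{d-1}\times\R$, ranging over a box, with $y=(V_u)_i$. Let $q(z)$ be the value of $V_u$ at $(z,0)$. In this box,
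\[
\{|V_u|\le\delta\}\subset\{|y|\le\delta,\ |q(z)|\le C\delta\}.
\]
If $q\not\equiv0$, its zero set is null, and the set on the right has measure $o(\delta)$. By compactness of $Z_u$, it remains to exclude boxes with $q\equiv0$.

Let $Z'$ be the set of points near which $Z_u$ is an analytic hypersurface. A box with $q\not\equiv0$ contains no point of $Z'$, while in a box with $q\equiv0$ we have $Z'=Z_u=\{y=0\}$. Thus $Z'$ is a compact embedded hypersurface without boundary. If it is nonempty, one of its components bounds an open set $\Omega\subset B_D$, by the Jordan--Brouwer theorem. Since $V_u=0$ on $\partial\Omega$, we get $\int_\Omega\diver V_u=0$, a contradiction.
\end{proof}

\subsection{Zero Sets of Analytic Families}

In case (iii) critical hypersurfaces cannot be excluded in this way, and we need to control how they move. For finite-dimensional analytic parameters, such control belongs to equisingularity theory \cite{Ve,PP}. Our parameter space is built from $\omega$ and has no analytic structure. We therefore repeat the local resolution argument of Bierstone and Milman \cite[Section~4]{BM} while keeping track of a metric parameter.

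Let $X$ be a nonempty metric space. A \emph{family} on an open set $U\subset\R^n$ is a collection $f=(f_p)_{p\in X}$ of real-analytic functions or maps on $U$, such that every derivative $\partial^\alpha f_p(x)$ is bounded and Lipschitz in $(p,x)$ on $X\times Q$, for every compact $Q\subset U$. A family on a compact set is one defined on a fixed neighbourhood of it. Families are stable under sums, products, derivatives, composition and exact division by a coordinate. Near a given point $(p_0,x_0)$, they are also stable under the implicit function theorem.

To \emph{shrink} $X$ is to replace it by a nonempty open subset. A family is \emph{nontrivial} if no $f_p$ vanishes on a nonempty open set. With $I=[-1,1]$, it is \emph{monomial} on $I^n$ if $f_p(z)=z^\alpha e_p(z)$, where $\alpha$ does not depend on $p$ and $e$ is a family with $\inf_{X\times I^n}|e|>0$.

\begin{lemma}[Uniformization with a metric parameter]\label{lem:res}
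Let $f$ be a nontrivial family on $U$ and let $Q\subset U$ be compact. After shrinking $X$, there are finitely many families of maps $\pi^\nu_p:I^n\to U$, with values in a fixed compact subset of $U$ and with $\det\nabla\pi_p^\nu\not\equiv0$, such that
\[
Q\subset\bigcup_\nu\pi^\nu_p(I^n)\quad\text{for every }p\in X,
\]
and each $f\circ\pi^\nu$ is monomial on $I^n$.
\end{lemma}

\begin{proof}
All hypotheses below pass to open subsets of $X$, so finitely many shrinkings may be performed in succession. This permits two reductions. First, by compactness of $Q$, it suffices to fix $p_0$ and work near each point $(p_0,x_0)$. Second, we may cover $Q$ by finitely many charts and treat the pull-backs of $f$, because charts can be composed.

We use induction on $n$. For $n=0$, shrink $X$ so that $|f_p|$ is bounded below. Assume now that the lemma holds in dimension $n-1$.

\emph{Step 1: several families.} In dimension $n-1$, finitely many nontrivial families can be made monomial by the same charts. Indeed, apply the lemma to their product. In each chart and for each $p$, divide every factor by the highest possible powers of the coordinates. The product of the quotients has no zeros, so neither has any quotient. The exponents removed are upper semicontinuous in $p$ and have constant sum. They are therefore locally constant, and we shrink $X$.

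We also note that if $z^\alpha e_1-z^\beta e_2$ is monomial or zero, with $e_1,e_2$ free of zeros, then $\alpha\le\beta$ or $\beta\le\alpha$ componentwise. Otherwise its quotient by $z^{\min(\alpha,\beta)}$ would vanish at $0$ without being divisible by any coordinate.

\emph{Step 2: preparation.} Write $x=(z,y)\in\R^{n-1}\times\R$. We prove the following by induction on $k$.
\begin{itemize}
\item[$(\mathrm P_k)$] The conclusion holds for $f=g(z)F(z,y)$ if $g$ is nontrivial and, at each point of $X\times Q$, at least one of $F,\partial_yF,\dots,\partial_y^kF$ is nonzero.
\end{itemize}
This suffices, since near any $(p_0,x_0)$ a linear change of variables makes some $\partial_y^kf$ nonzero. For $k=0$, we need only make $g$ monomial.

Let $k\ge1$. We may assume $\partial_y^{k-1}F=0\ne\partial_y^kF$ at $(p_0,x_0)$, since otherwise $(\mathrm P_{k-1})$ applies near that point. Solve $\partial_y^{k-1}F=0$ for $y$ by the implicit function theorem, and subtract the solution from $y$. On a small box with $|y|\le\ell$, Taylor's formula gives
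\[
F=y^ke(z,y)+\sum_{j=2}^ka_j(z)y^{k-j},\qquad |\partial_y^kF|\ge c>0,
\]
and then $|e|\ge c/k!$. After shrinking $X$, each of the families $a_j$ and $a_j^{k!/j}-a_l^{k!/l}$ is either identically zero or nontrivial. By Step 1, make $g$ and all the nontrivial ones monomial. Then substitute $z_i\mapsto\pm z_i^{k!}$, with all choices of signs.

If every $a_j$ is zero, $gF$ is now monomial after rescaling $y$. Otherwise let $\alpha_j$ be the exponents of the nonzero $a_j$. The vectors $\alpha_j/j$ have integer entries and are totally ordered by Step 1. Let $\beta$ be the least of them. On $I^{n-1}\times[-\ell,\ell]$ we have reached the form
\begin{equation}\label{eq:form}
F=y^ke+\sum_{j=2}^kz^{j\beta}b_j(z)y^{k-j},\qquad|\partial_y^kF|\ge c,
\end{equation}
where $g$ is monomial and some $b_{j_0}$ has no zeros.

\emph{Step 3: induction on $|\beta|$ in \eqref{eq:form}.} Suppose $\beta=0$. Then $\partial_y^{k-j_0}F\ne0$ where $y=0$. Where $y\ne0$ we have $\partial_y^{k-1}F\ne0$, because this derivative vanishes at $y=0$ and is strictly monotone in $y$. So $(\mathrm P_{k-1})$ applies.

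Suppose $\beta_i\ge1$ for some $i$. Choose $\Lambda\ge2\ell$ with $\sum_j\Lambda^{-j}\sup|b_j|\le\frac12\inf|e|$, and put $\eps=\ell/\Lambda$. The box is covered by three regions.
\begin{enumerate}
\item[(a)] $|z_i|\ge\eps$. On each of these two boxes, absorb the powers of $z_i$ into the $b_j$ and rescale $z_i$ affinely to $I$. This gives \eqref{eq:form} with $\beta_i=0$.
\item[(b)] $|z_i|\le\eps$ and $|y|\le\Lambda|z_i|$. Substitute $(z_i,y)=(\eps s,sy')$, with $s\in I$ and $|y'|\le\ell$. Then $F=s^k\tilde F$, where $\tilde F$ has the form \eqref{eq:form} with $\beta_i$ lowered by one, and $\partial_{y'}^k\tilde F=\partial_y^kF$. Absorb $s^k$ into $g$.
\item[(c)] $|y|\ge\Lambda|z_i|$. Substitute $(z_i,y)=(\eps s\tau,\ell\tau)$, with $s,\tau\in I$. Then $z_i/y=s/\Lambda$, so $F/y^k$ is a family that differs from $e$ by at most $\frac12\inf|e|$. Hence $gF$ is monomial.
\end{enumerate}
In (a) and (b), $g$ remains monomial and $|\beta|$ decreases. This closes all three inductions.
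\end{proof}

\subsection{Potentials of Negative Type}

\begin{proof}[Proof of Theorem~\ref{thm:conv}, case (iii)]
By \eqref{eq:neg}, $\sd(u,v)=\|u-v\|_W$ is a continuous pseudometric on $\cA$. For $x\in B_D$ and $|\alpha|\ge1$, apply the Cauchy--Schwarz inequality for the form \eqref{eq:neg} to $u-v$ and $\partial^\alpha\eta_h(\cdot-x)$, both of which have zero integral. Letting $h\to0$ gives
\begin{equation}\label{eq:CS}
|\partial^\alpha(\Phi_u-\Phi_v)(x)|\le|\partial^{2\alpha}W(0)|^{1/2}\,\sd(u,v).
\end{equation}
Let $X$ be $\omega$ with points at distance zero identified. By \eqref{eq:CS}, $f_v=|V_v|^2$ is a family on $B_D$ indexed by $X$, and it is nontrivial by \eqref{eq:out}. Apply Lemma~\ref{lem:res} with $Q=K$, and fix $u$ in the resulting open subset of $X$.

Let $z^{\alpha_\nu}$ be the monomial of the $\nu$th chart, and put $H_\nu=\{z\in I^d:z^{\alpha_\nu}=0\}$. We discard the charts with $H_\nu=\emptyset$. The field $V_u$ vanishes on the compact null set $\Sigma=\bigcup_\nu\pi_u^\nu(H_\nu)$, which contains $Z_u$. Any two points of $H_\nu$ are joined in $H_\nu$ by segments through the origin, so $\Phi_u$ equals a constant $c_\nu$ on $\pi_u^\nu(H_\nu)$.

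Let $\delta$ be small and $x\in S_\delta$. Then $x=\pi^\nu_{v'}(z)$ for some $\nu$, some $z\in H_\nu$, and some $v'$ with $\sd(u,v')\le\delta$. Thus $x$ lies within $C\delta$ of $\pi^\nu_u(z)\in\Sigma$, which is a critical point of $\Phi_u$. It follows that
\begin{equation}\label{eq:sweep}
|S_\delta|\to0\ \text{ as }\delta\to0,\qquad \min_\nu|\Phi_u(x)-c_\nu|\le C\delta^2\ \text{ for }x\in S_\delta .
\end{equation}
Fix a smooth function $\vartheta:\R\to\R$ that equals $c_\nu$ near each $c_\nu$. For small $\delta$, the function $\varphi=\vartheta(\Phi_u)$ is admissible in \eqref{eq:loc}, and $|\Phi_u-\varphi|\le C\delta^2$ on $S_\delta$.

Suppose that $\sd(u,\cdot)$ does not vanish on $\omega$, and take $v$ from Lemma~\ref{lem:loc}. By Lemma~\ref{lem:energy},
\[
0=\cE(v)-\cE(u)=\int\Phi_u(v-u)\,dx-\frac12\|v-u\|_W^2 .
\]
Therefore
\[
\frac{\delta^2}2=\int_{S_\delta}(\Phi_u-\varphi)(v-u)\,dx\le CR\,\delta^2|S_\delta| .
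\]
For small $\delta$ this contradicts \eqref{eq:sweep}. Hence $\sd(u,\cdot)=0$ on $\omega$. By \eqref{eq:CS}, all elements of $\omega$ have the same field on $B_D$, and Corollary~\ref{cor:red} applies.
\end{proof}

\section{Geometry of Stationary States}\label{sec:geom}

We first interpret \eqref{eq:stat} in terms of the flow, and then compute a limit set explicitly.

\begin{proof}[Proof of Theorem~\ref{thm:geom}(i)]
Let $b=\nabla W*(R1_E)$, a $C^1$ field with bounded derivative. Condition \eqref{eq:stat} says that $b\cdot\nabla1_E\le0$ in distributions. Assume this, and put $f_h=1_E*\eta_h$. By the commutator lemma \cite[Lemma~II.1]{DL}, the function $r_h=b\cdot\nabla f_h-(b\cdot\nabla1_E)*\eta_h$ tends to $0$ in $L^1$. Since $b\cdot\nabla f_h\le r_h$,
\[
f_h\circ\Theta_s-f_h=-\int_0^s(b\cdot\nabla f_h)\circ\Theta_\tau\,d\tau\ge-\int_0^sr_h\circ\Theta_\tau\,d\tau .
\]
The maps $\Theta_\tau$, $0\le\tau\le s$, are uniformly bi-Lipschitz. Letting $h\to0$ gives $1_E\circ\Theta_s\ge1_E$ a.e., which is the asserted invariance.

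Conversely, invariance implies, for nonnegative $\varphi\in C^1_c(\R^d)$,
\[
0\le\frac1s\int\varphi\,(1_E\circ\Theta_s-1_E)\,dx=\int_E\frac{(\varphi\circ\Theta_{-s})\det\nabla\Theta_{-s}-\varphi}{s}\,dx .
\]
As $s\downarrow0$, the right-hand side tends to $\int_E\diver(\varphi b)$.
\end{proof}

For the quadratic potential, $\Theta_s$ is a contraction towards the barycentre, and we recover the star-shaped sets of \cite{PR}.

\begin{proof}[Proof of Theorem~\ref{thm:geom}(ii)]
By scaling, assume $D>1$. In polar coordinates, let
\[
\rho_0=Rf(\theta)1_{\{r<1\}},\qquad f=\sum_{n\ge1}n^{-2}(1_{J_n}+1_{J_n+\pi}),\qquad J_n=\bigl(2^{-n},\tfrac32\,2^{-n}\bigr).
\]
The sectors have bounded perimeters and $\sum n^{-2}<\infty$, so $\rho_0\in BV(\R^2)$. One may choose $R$ so that $M=1$. The unique solution given by \cite[Theorem~1.1]{PR} is even in $x$, so $V=Mx$ on $B_D$.

Test the equation with $\psi(\theta)\zeta(r/\eps)$, where $\zeta$ vanishes near $0$ and equals $1$ on $[1,\infty)$. The flux term is $O(\eps^2)$. Hence $\int\psi(\theta)\rho(t,x)\,dx$ is conserved for every smooth $\psi$.

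By Theorem~\ref{thm:conv} and part (i), the limit set has the form $E=\{r<\varrho(\theta)\}$ up to a null set. The conserved quantities give $\varrho^2=f$. Thus $E$ consists of separated sectors, two of radius $1/n$ for each $n$, and its perimeter is at least $\sum_n1/n=\infty$.
\end{proof}

\section{A Solution with Persistent Oscillation}\label{sec:osc}

In this section $d=2$, $R=1$ and $D=120$. We fix a potential and a datum, and show that Theorem~\ref{thm:osc} holds for a residual subset of a compact set of mobilities.

\subsection{The Mobilities, the Potential and the Datum}

For a mobility $m$, write $f_+(s)=m(s)$ and $f_-(s)=m(1-s)$. Let $\cM$ be the set of mobilities such that $m(s)=\min\{s,1-s\}$ on $[\frac14,\frac34]$ and
\begin{equation}\label{eq:class}
f_\pm(s)/s\ \text{ is nondecreasing and }\ f_\pm(s)/s^2\ \text{ is nonincreasing on }(0,\tfrac14].
\end{equation}
Then $4s^2\le f_\pm(s)\le s$ on $[0,\frac14]$, and $m$ is $2$-Lipschitz. So $\cM$ is compact in the uniform norm.

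Let $\cM_\pm$ consist of those $m\in\cM$ for which, near $s=0$, $f_\pm$ is a multiple of $s^2$ and $f_\mp$ is a multiple of $s$. Both sets are dense in $\cM$. Indeed, replacing $f_\pm$ on $[0,s_0]$ by $f_\pm(s_0)(s/s_0)^j$, with $j=1$ or $2$, preserves \eqref{eq:class}.

Choose smooth radial functions $g_\pm\ge0$ with
\[
\{g_->0\}=\{80<|z|<96.5\},\qquad\{g_+>0\}=\{105<|z|<120\}.
\]
Let $G$ be the radial solution of $\Delta G=g_-+g_+$ that vanishes near $0$. It is radially nondecreasing, and we take $g_\pm$ so small that $|\nabla G|\le1$. Let $\chi:[0,\infty)\to[0,1]$ be smooth, equal to $1$ on $[0,8]$ and to $0$ on $[9,\infty)$. For a small $k_0\in(0,\frac14]$, to be fixed below, set
\[
\rho_0=1_{B_{100}}-\tfrac121_{B_4}-k_01_{\{86<|x|<90\}}+k_01_{\{110<|x|<114\}},
\]
and let $M$ be its mass. Define $W$ on $B_{240}$ by
\[
\nabla W(z)=z+a\chi(|z|)z+\nabla G(z),\qquad 16\pi a=2M+\int g_-\,dz,
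\]
and extend it to a radial element of $C^\infty\cap W^{2,\infty}(\R^2)$ with $w'>0$. Since $M$ and $a$ stay bounded, there is $C_0\ge1$, independent of $k_0$ and $m$, such that $|V|+|\diver V|\le C_0$ on $B_D$.

For each $m\in\cM$, the entropy solution exists and is unique by \cite[Theorem~1.1]{PR}. It is therefore radial. Let $\cS$ be the set of radial densities $0\le u\le1$ of mass $M$ and of the form
\[
u=1_{B_{100}}-h_0-h_-+h_+ ,
\]
where $h_0,h_-,h_+\ge0$ are supported in $\{|x|\le4\}$, $\{86\le|x|\le100\}$ and $\{100\le|x|\le114\}$ respectively, $\int h_0=8\pi$, and $\int h_\pm$ do not exceed their values for $\rho_0$. In particular, $\int h_\pm=O(k_0)$.

\begin{lemma}[Invariant configuration]\label{lem:inv}
If $k_0$ is small, then for all $m\in\cM$ and $t\ge0$ we have $\rho(t)\in\cS$, $V\cdot x\ge|x|$ for $85\le|x|\le115$, and
\begin{equation}\label{eq:plateau}
\diver V=g_+*h_+-g_-*h_-\qquad\text{on }B_3 .
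\end{equation}
\end{lemma}

\begin{proof}
Let $u\in\cS$. The function $\diver(a\chi(|z|)z)$ has zero integral, is supported in $\overline B_9$, and equals $2a$ on $B_8$. Its convolution with $u$ thus equals $-16\pi a$ on $B_4$. By the choice of $a$,
\[
\diver V_u=-g_-*1_{\{|y|>100\}}-g_-*h_-+(g_-+g_+)*h_+\qquad\text{on }B_4 .
\]
On $B_3$ this reduces to \eqref{eq:plateau}. The first term is negative for $3.5<|x|<4$, and the others are $O(k_0)$. For small $k_0$ we get $\int_{B_4}\diver V_u<0$, so $V_u\cdot x<0$ on $\partial B_4$.

Now let $85\le|x|\le115$. The term $z$ in $\nabla W$ contributes $Mx$ to $V_u$, and $\nabla G$ contributes at most $M$ in modulus. The convolution of $a\chi(|z|)z$ with $1_{B_{100}}$ has nonnegative radial component, as one sees by reflecting across the line through $x$ orthogonal to $x$. Its convolution with $h_0$ vanishes, and those with $h_\pm$ are $O(k_0)$. Hence $V_u\cdot x/|x|\ge84M-Ck_0\ge1$.

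Suppose $\rho(T)\in\cS$. By Lemma~\ref{lem:flux}, for a short time after $T$ the mass in $B_4$ is nonincreasing, while the masses in $B_{86}$, $B_{100}$ and $B_{114}$ are nondecreasing. The annulus $\{4<|x|<86\}$ is saturated at time $T$. It therefore stays saturated, and the masses in $B_4$ and $B_{86}$ stay constant. The remaining two monotonicities preserve the conditions on $h_\pm$. Since $\cS$ is closed in $L^1$ and contains $\rho_0$, we conclude that $\rho(t)\in\cS$ for all $t$.
\end{proof}

\subsection{Drainage of the Reservoirs}

We treat both reservoirs at once. Fix a sign and set
\[
u=h_\pm,\qquad f=f_\pm,\qquad b=\pm V,\qquad \xi=\pm(|x|-100).
\]
On the annulus $\{0<\xi<15\}$ we have $u=\rho$ or $u=1-\rho$, so $u$ is an entropy solution of $\partial_tu=\diver(f(u)b)$ there. Moreover, $b\cdot\nabla\xi\ge1$, $u(0)=k_01_{\{10<\xi<14\}}$, and $u=0$ where $\xi>14$. Put $\lambda=C_0+2$ and $A=e^{15\lambda}$. We now fix $k_0$ so that Lemma~\ref{lem:inv} holds and $2C_0A^2k_0<\frac14$.

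\begin{lemma}[Drainage rates]\label{lem:drain}
If $f$ is a multiple of $s$ near $0$, then $u\le Ce^{-ct}$ on $\{\frac12<\xi<15\}$. If $f$ is a multiple of $s^2$ near $0$, then for large $t$
\[
u\le\frac Ct\ \text{ on }\{\tfrac12<\xi<15\},\qquad\int_{\{10<\xi<14\}}u\,dx\ge\frac ct .
\]
The constants $c,C>0$ may depend on $m$.
\end{lemma}

\begin{proof}
Averaging \eqref{eq:ent} with the weak formulation gives, for $\varphi\ge0$,
\begin{equation}\label{eq:pos}
\frac d{dt}\int(u-s)_+\varphi\le\int(u-s)_+\partial_t\varphi+\int_{\{u>s\}}\bigl[(f(s)-f(u))\,b\cdot\nabla\varphi+f(s)(\diver b)\varphi\bigr].
\end{equation}
This holds first for the levels $s$ such that $\{u=s\}$ is null, and then for all $s$ by approximation from above.

\emph{Upper bounds.} Let $k'=-f(k)$ with $k(0)=k_0$, and put $\kappa(t,x)=k(t)e^{\lambda(15-\xi)}$. Then $0<k\le\kappa\le Ak<\frac14$. In \eqref{eq:pos}, replace $\varphi$ by $\varphi\,\zeta_\eps(s-\kappa)$, where $\zeta_\eps$ is a mollifier, and integrate in $s$. After an integration by parts in $s$, the terms on the right that contain no derivative of $\varphi$ add up to
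\[
\iint_{\{u>s\}}\varphi\,\zeta_\eps(s-\kappa)\bigl[-\partial_t\kappa+f'(s)\,b\cdot\nabla\kappa+f(s)\diver b\bigr]\,dx\,ds .
\]
By \eqref{eq:class}, $f'(s)\ge f(s)/s$ a.e.\ and $-\partial_t\kappa=\kappa f(k)/k\le f(\kappa)$. Also $b\cdot\nabla\kappa\le-\lambda\kappa$. The bracket is thus at most
\[
f(\kappa)-\lambda\kappa f(s)/s+C_0f(s).
\]
This equals $-f(\kappa)$ at $s=\kappa$, so it is negative for $s$ near $\kappa$, uniformly on bounded time intervals. Letting $\eps\to0$, we obtain
\begin{equation}\label{eq:barrier}
\frac d{dt}\int(u-\kappa)_+\varphi\le\int(u-\kappa)_+\partial_t\varphi+\int_{\{u>\kappa\}}(f(\kappa)-f(u))\,b\cdot\nabla\varphi .
\end{equation}

If $\kappa<u\le\frac34$, then $f(u)\ge f(\kappa)$. If $u>\frac34$, then $u-\kappa\ge\frac12$. In both cases $f(\kappa)-f(u)\le2f(Ak)(u-\kappa)$. Take $\varphi=\phi(\xi-\ell(t))$, where $\phi$ is smooth, nondecreasing and positive exactly on $(0,\infty)$, and
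\[
\ell(0)=\tfrac14,\qquad\ell'=2C_0f(Ak).
\]
A cutoff in $\{14<\xi<15\}$ produces no terms, since $u=0$ there. As $0\le b\cdot\nabla\varphi\le C_0\phi'$, the right-hand side of \eqref{eq:barrier} is nonpositive. Since $u(0)\le\kappa(0)$, we conclude that $u\le\kappa\le Ak$ where $\xi>\ell(t)$.

By \eqref{eq:class}, $f(Ak)\le A^2f(k)=-A^2k'$. Hence $\ell(t)\le\frac14+2C_0A^2k_0<\frac12$ for all $t$. Finally $k(t)\to0$, exponentially if $f$ is linear near $0$, and like $1/t$ if $f$ is quadratic near $0$.

\emph{Lower bound.} Fix a time-independent $\varphi\ge0$, not identically zero, supported in $\{10<\xi<14\}$. Let $0<s\le k_0$. Subtracting \eqref{eq:pos} from the weak formulation gives
\[
\frac d{dt}\int\varphi\min\{u,s\}\ge-\int f(\min\{u,s\})\,b\cdot\nabla\varphi-f(s)\int_{\{u>s\}}\varphi\diver b\ge-Cf(s).
\]
Thus $\int\varphi\,u(t)\ge s\int\varphi-Ctf(s)$. In the quadratic case, choose $s=c_1/t$ with $c_1$ small.
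\end{proof}

\subsection{Competing Limits and the Category Argument}

\begin{lemma}[Competing limits]\label{lem:two}
As $t\to\infty$, $\int_{B_1}\rho(t)$ tends to $\pi$ if $m\in\cM_+$, and to $0$ if $m\in\cM_-$.
\end{lemma}

\begin{proof}
Let $m\in\cM_\pm$ and $x\in B_3$. Each convolution in \eqref{eq:plateau} involves only the part $\{\xi>\frac12\}$ of its reservoir, and its kernel is bounded below on the part $\{10<\xi<14\}$. By Lemma~\ref{lem:drain},
\[
c\le\pm t\diver V\le C\qquad\text{on }B_3,\text{ for large }t .
\]
In the time variable $\tau=\log t$, the density $\rho$ is an entropy solution in $B_3$ for the radial field $b=tV=\beta(\tau,r)x$. From $\diver b=2\beta+r\partial_r\beta$ we see that, for large $\tau$, $c/2\le\pm\beta\le C/2$ and $\nabla_xb$ is bounded.

Test the equation with radially nonincreasing functions $\psi\in C_c^1(B_3)$. The flux term $m(\rho)\,b\cdot\nabla\psi$ has one sign and $\int\psi\rho$ is bounded. So $\int_Qm(\rho)\,dx$ is integrable in $\tau$ for every compact $Q\subset B_3\setminus\{0\}$. By Proposition~\ref{prop:strong}(a), $\rho(t)\to1_E$ in $L^1(B_3)$ for some radial set $E\subset B_3$.

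A subsequence of the time averages of $b$ converges uniformly to a Lipschitz field $\bar b=\bar\beta(r)x$ with $\pm\bar\beta\ge c/2$. By Proposition~\ref{prop:strong}(b) and approximation, \eqref{eq:stat} holds for $\bar b$ and the Lipschitz test functions $\varphi=\phi(r)/(r^2|\bar\beta|)$, where $0\le\phi\in C^1_c(0,3)$. It reads
\[
\pm\int_0^31_E(r)\,\phi'(r)\,dr\ge0 .
\]
Thus $E$ is a centred disk if $m\in\cM_+$, and $B_3\setminus E$ is a centred disk if $m\in\cM_-$. Since $\int h_0=8\pi$ and $|B_4\setminus B_3|=7\pi$, we have $\pi\le|B_3\setminus E|\le8\pi$, and hence also $|E|\ge\pi$. In either case the disk contains $B_1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:osc}]
Write $\rho^m$ for the solution with mobility $m$. We claim that $m\mapsto\rho^m(t)$ is continuous from $\cM$ to $L^1$ for each $t$.

By \cite[Proposition~2.6]{PR}, the total variation of $\rho^m(t)$ is at most $Ce^{Ct}$, uniformly on $\cM$. The supports and the fluxes are uniformly bounded as well. So the solutions form a relatively compact subset of $C([0,T];L^1)$ for each $T$. If $m_j\to m$ in $\cM$, any limit of $\rho^{m_j}$ satisfies \eqref{eq:ent} for all but countably many levels $k$. It then does so for all $k$, by averaging the limits from above and below. Uniqueness \cite[Proposition~2.8]{PR} identifies this limit with $\rho^m$, which proves the claim.

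For $n\ge1$, the sets
\[
\Bigl\{m:\int_{B_1}\rho^m(t)>\pi-\frac1n\text{ for some }t>n\Bigr\},\qquad
\Bigl\{m:\int_{B_1}\rho^m(t)<\frac1n\text{ for some }t>n\Bigr\}
\]
are therefore open in $\cM$. By Lemma~\ref{lem:two} they contain $\cM_+$ and $\cM_-$ respectively, so they are dense. By Baire's theorem the intersection of all these sets is nonempty, and each of its elements has the required property.
\end{proof}

\end{document}
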